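\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}

\title{Short proofs of the upper-shadow comparison on the slice\\
and the Frankl--Tokushige product conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Liu and Liu proved a dimension-free, three-branch lower bound for
the upper shadow of a uniform family, and used it to settle the uniform
and biased product conjectures of Frankl and Tokushige. We give short,
self-contained proofs of these three theorems, including all equality
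cases of the product bounds. One induction proves a more general shadow
inequality, involving a concave test function, on the slice and on the
biased cube at once. Power functions give the three branches. A
fractional linear function gives a rational bound, which reduces the
product conjectures to the AM--GM inequality.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.} 05D05.

\medskip
\noindent\textbf{Keywords.} Upper shadow; cross-intersecting families;
biased measure; concavity.
\end{abstract}

\section{Introduction}

The isoperimetric problem between two levels of the Boolean lattice is
the following. For $\F\subseteq\binom{[n]}k$ and $\ell\geq k$, the
\emph{upper shadow} $\partial_{k\to\ell}\F$ consists of the
$\ell$-subsets of $[n]$ that have a subset in $\F$. Given the density
$\mu_k(\F)=|\F|/\binom nk$, how small can the density of the shadow be?
The theorem of Kruskal~\cite{Kruskal} and Katona~\cite{Katona} gives the
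exact answer, in a form that is hard to optimize over. Chang, Liu and
Liu found the following closed-form bound.

\begin{theorem}[Chang--Liu--Liu~\cite{CLL}]\label{thm:shadow}
Let $1\leq k\leq\ell<n$ and $\F\subseteq\binom{[n]}k$. Write $p=k/n$,
$q=\ell/n$, $x=\mu_k(\F)$, $\alpha=\frac{\log q}{\log p}$ and
$\beta=\frac{\log(1-q)}{\log(1-p)}$. Then
\[
\mu_\ell(\partial_{k\to\ell}\F)\geq
\begin{cases}
x^\alpha,&0\leq x\leq p^2,\\
q\bigl[1-(1-x/p)^\beta\bigr],&p^2\leq x\leq p,\\
1-(1-x)^\beta,&p\leq x\leq1.
\end{cases}
\]
\end{theorem}

It is easier to prove a more general statement. Call
$U:[0,1]\to[0,1]$ \emph{admissible} if it is concave, $U(0)=0$,
$U(1)=1$, and
\begin{equation}\label{eq:adm}
U\bigl(ps+(1-p)t\bigr)\leq U(p)U(s)+\bigl(1-U(p)\bigr)U(t)
\qquad(0\leq p\leq1,\ 0\leq t\leq s\leq1).
\end{equation}
For $\F\subseteq2^{[n]}$, let
$\mu_p(\F)=\sum_{A\in\F}p^{|A|}(1-p)^{n-|A|}$ be its $p$-biased measure.

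\begin{theorem}\label{thm:general}
Let $U$ be admissible, and let $0<p\leq q<1$ satisfy $U(p)\leq q$.
Suppose that either
\begin{itemize}
\item $\F\subseteq\binom{[n]}k$, $p=k/n$, $q=\ell/n$, $x=\mu_k(\F)$ and
$y=\mu_\ell(\partial_{k\to\ell}\F)$; or
\item $\F\subseteq2^{[n]}$ is increasing, $x=\mu_p(\F)$ and
$y=\mu_q(\F)$.
\end{itemize}
Then
\begin{equation}\label{eq:general}
y\geq
\begin{cases}
q\,U(x/p),&x\leq p,\\[1mm]
q+(1-q)\,U\bigl(\frac{x-p}{1-p}\bigr),&x\geq p.
\end{cases}
\end{equation}
\end{theorem}

Theorem~\ref{thm:shadow} follows by substituting $U(s)=s^\alpha$ and
$U(s)=1-(1-s)^\beta$.

\begin{remark}
For power functions, \eqref{eq:adm} is a classical inequality of
reliability theory~\cite{BEM}, \cite[Chapter~4]{BP}, and we repeat its
standard proof. The fractional linear function used below corresponds
to the odds-ratio inequality of Moore and Shannon~\cite{MS}. As noted
in~\cite{CLL}, the biased analogues of the three branches follow from
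work of Ellis, Keller and Lifshitz~\cite{EKL}.
\end{remark}

\subsection{The Frankl--Tokushige conjectures}

Families $\F_1,\dots,\F_r$ are \emph{$r$-cross-intersecting} if there
are no sets $A_i\in\F_i$ with $A_1\cap\dots\cap A_r=\varnothing$. The
\emph{star} with center $z$, in $\binom{[n]}k$ or in $2^{[n]}$, consists
of all members that contain $z$. Frankl and
Tokushige~\cite[Conjectures~12.12 and~12.13]{FTbook} conjectured the
inequalities in the next two theorems. Earlier work dealt with two
families~\cite{MT,STT}, equal levels~\cite{FT} and equal
biases~\cite{CLLbiased}.

\begin{theorem}[Chang--Liu--Liu~\cite{CLL}]\label{thm:uniform}
Let $n\geq1$, $r\geq2$ and $0\leq k_1,\dots,k_r\leq(r-1)n/r$. If the
families $\F_i\subseteq\binom{[n]}{k_i}$ are $r$-cross-intersecting, then
\[
\prod_{i=1}^r\mu_{k_i}(\F_i)\leq\prod_{i=1}^r\frac{k_i}n.
\]
Both sides vanish if some $k_i=0$. If $r=2$ and $k_1=k_2=n/2$, equality
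holds exactly when $\mu_{n/2}(\F_1)=1/2$ and
$\F_2=\{B\in\binom{[n]}{n/2}:[n]\setminus B\notin\F_1\}$. In all other
cases it holds exactly for stars with a common center.
\end{theorem}

\begin{theorem}[Chang--Liu--Liu~\cite{CLL}]\label{thm:biased}
Let $n\geq1$, $r\geq2$ and $0\leq p_1,\dots,p_r\leq(r-1)/r$. If the
families $\F_i\subseteq2^{[n]}$ are $r$-cross-intersecting, then
\[
\prod_{i=1}^r\mu_{p_i}(\F_i)\leq\prod_{i=1}^rp_i.
\]
Both sides vanish if some $p_i=0$. If $r=2$ and $p_1=p_2=1/2$, equality
holds exactly when $\F_1$ is increasing, $\mu_{1/2}(\F_1)=1/2$ and
$\F_2=\{B\subseteq[n]:[n]\setminus B\notin\F_1\}$. In all other cases it
holds exactly for stars with a common center.
\end{theorem}

\subsection{Outline of the proof}

\paragraph{The shadow bound.}
Think of two containers of capacities $p$ and $1-p$, filled in this
order with total mass $x$. If they are filled to fractions $s$ and $t$,
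then \eqref{eq:general} says that $y\geq qU(s)+(1-q)U(t)$. Splitting
$\F$ at a coordinate and applying induction gives four containers, of
which the middle two have the same capacity. We pour the third into the
second, which by concavity cannot increase the bound, and then merge
the containers in pairs by \eqref{eq:adm}.

The induction on $n$ and the choice of coordinate are those
of~\cite{CLL}. There the induction is closed by a two-point inequality
with five cases, supported by three calculus lemmas
\cite[Lemmas~2.4--2.6 and~3.1]{CLL}. The equality of the middle
capacities, and a convexity estimate related to pouring, already occur
in some of those cases. Pouring, a numerical analogue of the
compressions used to prove the Kruskal--Katona theorem, replaces the
whole case analysis. We never compare branches or logarithmic exponents
with one another.

\paragraph{The product bounds.}
From~\cite{CLL} we take the critical-sum inequality, the observation
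that in its equality case exactly one event of the coupling occurs, and
the greedy choice of the levels at which it is applied. We combine these
with one rational shadow bound in place of the three branches. The
optimization in \cite[Section~5]{CLL} is then replaced by
Lemma~\ref{lem:product}, which needs only Bernoulli's inequality, AM--GM
and three terms of a binomial series. The common star is identified by a
single statement about two families, applied to the dual families when
$r\geq3$.

\medskip\noindent\emph{Organization.}
Section~\ref{sec:pre} sets up a common notation for the slice and the
cube. Section~\ref{sec:shadow} proves the shadow bounds.
Section~\ref{sec:FT} proves the product theorems, using a numerical
lemma proved in Section~\ref{sec:analytic}. No cited result is used in
any proof.

\section{Preliminaries}\label{sec:pre}

We treat two settings together.
\begin{itemize}
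\item \emph{Uniform setting.} The \emph{levels} are the numbers
$0,1/n,\dots,1$. A family at level $p=k/n$ is a subfamily of
$\binom{[n]}k$, and its measure is $\nu_p=\mu_k$. For a level
$q=\ell/n\geq p$, put $\partial_q\F=\partial_{k\to\ell}\F$.
\item \emph{Biased setting.} Every $p\in[0,1]$ is a level. A family at
level $p$ is an increasing subfamily of $2^{[n]}$, and its measure is
$\nu_p=\mu_p$. For $q\geq p$, let $\partial_q\F$ be $\F$ regarded as a
family at level $q$.
\end{itemize}
In both settings, shadows preserve $r$-cross-intersection, a star at
level $p$ has measure $p$, and $\nu_1(\partial_1\F)=1$ for nonempty
$\F$. At a level $0<p<1$, nested families of equal measure coincide.

\subsection{Sections and dual families}

Let $\F$ be at level $p$, where $0<p\leq q<1$. Its \emph{sections} at a
coordinate $z$ are the families
\[
\F_0=\{A\in\F:z\notin A\},\qquad
\F_1=\{A\setminus\{z\}:z\in A\in\F\}
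\]
on $[n]\setminus\{z\}$. Put $\lambda=n/(n-1)$ in the uniform setting and
$\lambda=1$ in the biased setting, and define
\begin{equation}\label{eq:levels}
p_0=\lambda p,\quad 1-p_1=\lambda(1-p),\qquad
q_0=\lambda q,\quad 1-q_1=\lambda(1-q).
\end{equation}
Then $\F_i$ is at level $p_i$, and $p_1\leq p\leq p_0$. Write
$x=\nu_p(\F)$, $y=\nu_q(\partial_q\F)$, $x_i=\nu_{p_i}(\F_i)$ and
$y_i=\nu_{q_i}(\partial_{q_i}\F_i)$. Since
$(\partial_q\F)_i\supseteq\partial_{q_i}\F_i$,
\begin{equation}\label{eq:split}
x=px_1+(1-p)x_0,\qquad y\geq qy_1+(1-q)y_0.
\end{equation}

\begin{lemma}\label{lem:coordinate}
If $0<x<1$, then some coordinate has $x_0\leq x_1$, with strict
inequality in the biased setting.
\end{lemma}

\begin{proof}
In the uniform setting, $x_0$ and $x_1$ both have average $x$ over
$z\in[n]$. In the biased setting, $\F_0\subseteq\F_1$ for every $z$, and
equality for every $z$ would make $\F$ empty or all of $2^{[n]}$.
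\end{proof}

The \emph{dual} of a family $\F$ at any level $p$ is
$\F^*=\{B:[n]\setminus B\notin\F\}$, where $B$ ranges over the
$(1-p)n$-sets in the uniform setting and over all sets in the biased
setting. It is a family at level $1-p$, of measure $1-\nu_p(\F)$. We
have $\F^{**}=\F$, and the dual of a star is a star with the same center.

\subsection{Auxiliary inequalities}

An admissible $U$ is nondecreasing, since it is concave and has its
maximum at $1$. Hence \eqref{eq:adm} gives
\begin{equation}\label{eq:merge}
qU(s)+(1-q)U(t)\geq U\bigl(ps+(1-p)t\bigr)
\qquad\text{if }q\geq U(p)\text{ and }s\geq t.
\end{equation}

\begin{lemma}\label{lem:examples}
The following functions of $s$ are admissible:
\[
s^\alpha\quad(0<\alpha\leq1),\qquad
1-(1-s)^\beta\quad(\beta\geq1),\qquad
\frac{\rho s}{1+(\rho-1)s}\quad(\rho\geq1).
\]
\end{lemma}

\begin{proof}
All three are concave and fix $0$ and $1$. With $h=p(s-t)$,
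inequality \eqref{eq:adm} reads
\[
U(t+h)-U(t)\leq U(p)\bigl(U(s)-U(t)\bigr).
\]
For a power function the right side is $U(pt+h)-U(pt)$. As $pt\leq t$,
the inequality holds for the concave function $s^\alpha$, and its
reverse holds for the convex function $s^\beta$. The reverse inequality,
with $(1-p,1-t,1-s)$ in place of $(p,s,t)$, is \eqref{eq:adm} for
$1-(1-s)^\beta$.

For the third function, put $D(s)=1+(\rho-1)s\in[1,\rho]$. Then
$U(s)-U(t)=\frac{\rho(s-t)}{D(s)D(t)}$, so for $s>t$,
\[
\frac{U(t+h)-U(t)}{U(s)-U(t)}
=\frac{pD(s)}{pD(s)+(1-p)D(t)}
\leq\frac{p\rho}{p\rho+1-p}=U(p).\qedhere
\]
\end{proof}

\section{Upper-shadow comparison}\label{sec:shadow}

\subsection{The induction}

Call $(s,t)\in[0,1]^2$ \emph{packed} if $s=1$ or $t=0$. Every
$x\in[0,1]$ equals $ps+(1-p)t$ for some packed pair. For $0<p<1$ this
pair is unique: it is $(x/p,0)$ if $x\leq p$, and
$(1,\frac{x-p}{1-p})$ if $x\geq p$.

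\begin{proposition}\label{prop:packed}
Let $U$ be admissible, and let $0\leq p\leq q\leq1$ be levels with
$U(p)\leq q$. Let $\F$ be at level $p$, and put $x=\nu_p(\F)$ and
$y=\nu_q(\partial_q\F)$. Then some packed pair $(s,t)$ satisfies
\[
x=ps+(1-p)t,\qquad y\geq qU(s)+(1-q)U(t).
\]
\end{proposition}

\begin{proof}
We use induction on $n$, allowing $n=0$ in the biased setting. The
assertion is trivial if $x=0$ or $y=1$. This covers the base cases
($n=1$ uniform, $n=0$ biased), and in all remaining cases
$0<p\leq q<1$ and $0<x<1$.

Take sections at the coordinate given by Lemma~\ref{lem:coordinate}.
By concavity and \eqref{eq:levels},
\[
U(p_0)\leq\lambda U(p)\leq q_0,\qquad
1-U(p_1)\geq\lambda\bigl(1-U(p)\bigr)\geq1-q_1.
\]
So the induction hypothesis applies to both sections, with the same $U$.
It gives packed pairs $(s_i,t_i)$, for $i=0,1$, such that
\[
x_i=p_is_i+(1-p_i)t_i,\qquad y_i\geq q_iU(s_i)+(1-q_i)U(t_i).
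\]

Now pour $s_0$ into $t_1$: let $(u,v)$ be the packed pair with
$u+v=t_1+s_0$. Both $t_1$ and $s_0$ lie in $[v,u]$, so concavity gives
\begin{equation}\label{eq:pour}
U(t_1)+U(s_0)\geq U(u)+U(v).
\end{equation}
We claim that $u\leq s_1$ and $t_0\leq v$. For the first we may assume
$s_1<1$. Then $t_1=0$ and $u=s_0$, so
\[
p_0u\leq x_0\leq x_1=p_1s_1\leq p_0s_1.
\]
For the second we may assume $t_0>0$. Then $s_0=1$ and $v=t_1$, so
\[
(1-p_1)(1-v)\leq1-x_1\leq1-x_0=(1-p_0)(1-t_0)\leq(1-p_1)(1-t_0).
\]
Since $p_0>0$ and $p_1<1$, the claim follows.

Put $s=p_1s_1+(1-p_1)u$ and $t=p_0v+(1-p_0)t_0$. By the claim, $u=1$
implies $s=1$, and $v=0$ implies $t=0$. Thus $(s,t)$ is packed. By
\eqref{eq:levels},
\[
p(1-p_1)=(1-p)p_0,\qquad q(1-q_1)=(1-q)q_0>0.
\]
The first identity and \eqref{eq:split} give $x=ps+(1-p)t$. The second,
together with \eqref{eq:split}, \eqref{eq:pour} and \eqref{eq:merge},
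gives
\begin{equation}\label{eq:chain}
\begin{aligned}
y&\geq q\bigl[q_1U(s_1)+(1-q_1)U(t_1)\bigr]
 +(1-q)\bigl[q_0U(s_0)+(1-q_0)U(t_0)\bigr]\\
&\geq q\bigl[q_1U(s_1)+(1-q_1)U(u)\bigr]
 +(1-q)\bigl[q_0U(v)+(1-q_0)U(t_0)\bigr]\\
&\geq qU(s)+(1-q)U(t),
\end{aligned}
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:shadow}]
Theorem~\ref{thm:general} is the case $0<p\leq q<1$ of
Proposition~\ref{prop:packed}. For Theorem~\ref{thm:shadow}, both
$U(s)=s^\alpha$ and $U(s)=1-(1-s)^\beta$ are admissible and satisfy
$U(p)=q$. The first gives $y\geq q(x/p)^\alpha=x^\alpha$ for $x\leq p$.
The second gives the middle branch for $x\leq p$, and for $x\geq p$ it
gives
\[
y\geq1-(1-q)\Bigl(\frac{1-x}{1-p}\Bigr)^\beta=1-(1-x)^\beta.\qedhere
\]
\end{proof}

\subsection{A rational bound}

The product theorems need only the following facts about shadows.

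\begin{corollary}\label{cor:rational}
Let $0<p\leq q<1$ be levels, let $\F$ be a family at level $p$ of
measure $ap$, and put $y=\nu_q(\partial_q\F)$.
\begin{enumerate}
\item[\rm(i)] If $a\geq1$, then $y\geq q$.
\item[\rm(ii)] If $0<a<1$, then $q-y<\frac{c}{1+c}$, where
$c=(1-q)\cdot\frac p{1-p}\cdot\frac{1-a}a$.
\item[\rm(iii)] If $a=1$, $p<q$ and $y=q$, then $\F$ is a star.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $U$ be the third function in Lemma~\ref{lem:examples}, with
$\rho=\frac{q(1-p)}{p(1-q)}$, so that $U(p)=q$. Part~(i) is immediate
from \eqref{eq:general}. In~(ii), $y\geq qU(a)=q^2/(q+c)$, and hence
$q-y\leq qc/(q+c)<c/(1+c)$.

For~(iii), follow the proof of Proposition~\ref{prop:packed}. Here
$(s,t)=(1,0)$, so $(u,v)=(1,0)$, and equality holds throughout
\eqref{eq:chain}. Thus $U(t_1)+U(s_0)=1=t_1+s_0$. Since $\rho>1$, the
function $U$ exceeds the identity on $(0,1)$, so $s_0\in\{0,1\}$. Also
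$x_0\leq x=p\leq p_0$, where the first inequality is strict in the
biased setting and the last is strict in the uniform setting. This
excludes $s_0=1$. Hence $s_0=t_0=0$ and $x_0=0$. So $\F$ is contained
in a star of the same measure, and equals it.
\end{proof}

\section{Proofs of the Frankl--Tokushige conjectures}\label{sec:FT}

From now on, subscripts index different families rather than sections.

\subsection{The critical-sum inequality}

The following coupling is taken from~\cite{CLLbiased,CLL}.

\begin{lemma}\label{lem:sum}
Let $\G_1,\dots,\G_r$ be $r$-cross-intersecting families at levels
$1-w_1,\dots,1-w_r$, where $\sum_iw_i=1$. Then
$\sum_i\nu_{1-w_i}(\G_i)\leq r-1$. If equality holds, $r\geq3$ and
$w_1,w_2,w_3>0$, then $\G_1^*$ and $\G_2^*$ are cross-intersecting.
\end{lemma}

\begin{proof}
Choose a random ordered partition $(P_1,\dots,P_r)$ of $[n]$. In the
uniform setting, choose it uniformly subject to $|P_i|=w_in$. In the
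biased setting, put each element independently into $P_i$ with
probability $w_i$. The complements of the parts have empty intersection,
so at least one of the events $P_i\in\G_i^*$ occurs. Their probabilities
$1-\nu_{1-w_i}(\G_i)$ therefore have sum at least $1$.

If the sum equals $1$, then almost surely exactly one event occurs. When
$w_1,w_2,w_3>0$, any disjoint pair in $\G_1^*\times\G_2^*$ would equal
$(P_1,P_2)$ with positive probability. So there is no such pair.
\end{proof}

To identify the extremal families we compare a shadow with a dual
family, as in Daykin's proof of the Erd\H{o}s--Ko--Rado
theorem~\cite{Daykin}.

\begin{lemma}\label{lem:pair}
Let $\F,\G$ be cross-intersecting families at levels $p,p'>0$, where
$p+p'<1$. If their measures are $p$ and $p'$, then they are stars with
a common center.
\end{lemma}

\begin{proof}
Put $q=1-p'>p$. Cross-intersection gives $\partial_q\F\subseteq\G^*$,
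and $\G^*$ has measure $q$. Corollary~\ref{cor:rational}(i) shows that
$\partial_q\F=\G^*$, and part~(iii) shows that $\F$ is a star. Then
$\G^*$, and hence $\G$, is a star with the same center.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:uniform} and~\ref{thm:biased}}

We need one numerical fact, which is proved in
Section~\ref{sec:analytic}.

\begin{lemma}\label{lem:product}
Let $1\leq m<r$ and $0<p_1,\dots,p_m\leq(r-1)/r$, and suppose that
$w=1-\sum_{i=1}^m(1-p_i)$ is positive. If $0<a<1$,
$a_1,\dots,a_m\geq a$ and $a_1\cdots a_m\,a^{r-m}\geq1$, then
\[
\sum_{i=1}^mp_i(a_i-1)\geq\frac d{1+d},
\qquad\text{where }d=(r-1)w\,\frac{1-a}a.
\]
\end{lemma}

\begin{proof}[Proof of the inequalities]
In the uniform setting put $p_i=k_i/n$. If some $p_i=0$, then either
$\F_i$ has measure zero, or $\varnothing\in\F_i$ and another family is
empty. Both sides then vanish. So assume that all $p_i$ are positive and
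all families are nonempty.

In the biased setting, we may also assume that the families are
increasing. Indeed, taking upward closures preserves
$r$-cross-intersection, and it strictly increases the product unless
every family is already increasing. This reduction loses no equality
case.

Write $\nu_{p_i}(\F_i)=a_ip_i$, and order the families so that
$a_1\geq\dots\geq a_r>0$. We assume $\prod_ia_i\geq1$ and show that
every $a_i$ equals $1$.

Let $m$ be the largest index for which $q=\sum_{i\leq m}(1-p_i)$ is less
than $1$. Since $1/r\leq1-p_i<1$, we have $1\leq m<r$, and $q$ is a
level with $p_{m+1}\leq q<1$. Put $w=1-q$, $a=a_{m+1}$ and
$y=\nu_q(\partial_q\F_{m+1})$. Lemma~\ref{lem:sum}, applied to
\[
\F_1,\dots,\F_m,\ \partial_q\F_{m+1},\
\partial_1\F_{m+2},\dots,\partial_1\F_r,
\]
gives $\sum_{i\leq m}p_ia_i+y\leq m$. Equivalently,
\begin{equation}\label{eq:budget}
\sum_{i=1}^mp_i(a_i-1)\leq q-y.
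\end{equation}
Suppose that $a<1$. As $a_1\cdots a_ma^{r-m}\geq\prod_ia_i\geq1$,
Lemma~\ref{lem:product} shows that the left side of \eqref{eq:budget} is
at least $d/(1+d)$. As $p_{m+1}/(1-p_{m+1})\leq r-1$,
Corollary~\ref{cor:rational}(ii) applies with $c\leq d$, and the right
side is less than $d/(1+d)$. This is a contradiction.

Hence $a\geq1$. Every term on the left of \eqref{eq:budget} is now
nonnegative, while $y\geq q$ by Corollary~\ref{cor:rational}(i). So
$a_1=1$. Since $a_1$ is the largest of the $a_i$ and their product is at
least $1$, they all equal $1$.
\end{proof}

\begin{proof}[Proof of the equality statements]
The listed families are $r$-cross-intersecting and attain equality.
Conversely, suppose that equality holds and all $p_i$ are positive. We
have just shown that $\nu_{p_i}(\F_i)=p_i$ for every $i$.

Let $r=2$. If $p_1+p_2<1$, apply Lemma~\ref{lem:pair}. Otherwise
$p_1=p_2=1/2$ and $\F_2\subseteq\F_1^*$. Both families have measure
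$1/2$, so $\F_2=\F_1^*$.

Let $r\geq3$. In the uniform setting $n\geq2$, and if $n=2$ then each
family consists of one singleton, the same for all. So assume $n\geq3$
in that setting. Since $\sum_i(1-p_i)\geq1$, there are levels
$w_i\leq1-p_i$ with $\sum_iw_i=1$ and $w_1,w_2,w_3>0$. (In the biased
setting, rescale the numbers $1-p_i$. In the uniform setting, start from
$(1/n,1/n,1/n,0,\dots,0)$ and increase the entries in steps of $1/n$.)

The family $\G_i=\partial_{1-w_i}\F_i$ has measure at least $1-w_i$, by
Corollary~\ref{cor:rational}(i) if $w_i>0$ and trivially if $w_i=0$. By
Lemma~\ref{lem:sum}, all these bounds are equalities, and
$\G_1^*,\G_2^*$ are cross-intersecting. These two families have levels
and measures $w_1,w_2$, with $w_1+w_2<1$. By Lemma~\ref{lem:pair} they
are stars with a common center $z$, and so are $\G_1,\G_2$.

For $i=1,2$ we have $w_i>0$, so a member of $\F_i$ avoiding $z$ would
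extend to a member of $\G_i$ avoiding $z$. Thus $\F_i$ lies in the star
with center $z$, and equals it by measure. The same argument applies to
any two of the $r$ families, so all are stars with the same center.
\end{proof}

\section{The analytic product inequality}\label{sec:analytic}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
If $m=1$, then $p_1=w$, and Bernoulli's inequality gives
\[
p_1(a_1-1)\geq w\bigl(a^{-(r-1)}-1\bigr)\geq w(r-1)(a^{-1}-1)
=d\geq\frac d{1+d}.
\]

Let $m\geq2$. Put $\eta=1-\sqrt a$ and $\gamma=2(r-m)/m$, so that
$2\eta=1-a+\eta^2$ and $\gamma+2=2r/m$. By AM--GM and the binomial
series, whose terms here are all positive,
\[
\sum_{i=1}^ma_i\geq m(1-\eta)^{-\gamma}
\geq m\Bigl(1+\gamma\eta+\frac{\gamma(\gamma+1)}2\eta^2\Bigr)
=m+(r-m)\Bigl(1-a+\frac{2r}m\eta^2\Bigr).
\]
As $r-m\geq1$, it follows that
$\sum_i(a_i-a)\geq r(1-a)+\frac{2r}m\eta^2$. The definition of $w$ gives
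\[
p_i=w+\sum_{j\leq m,\ j\neq i}(1-p_j)\geq w+\frac{m-1}r,
\qquad \sum_{i=1}^mp_i=m-1+w.
\]
Write $a_i-1=(a_i-a)-(1-a)$ and use $a_i\geq a$ to obtain
\begin{align*}
\sum_{i=1}^mp_i(a_i-1)
&\geq\Bigl(w+\frac{m-1}r\Bigr)\Bigl(r(1-a)+\frac{2r}m\eta^2\Bigr)
 -(m-1+w)(1-a)\\
&\geq(r-1)w(1-a)+\frac{2(m-1)}m\eta^2
\ \geq\ ad+\eta^2.
\end{align*}
Finally, Cauchy--Schwarz gives
$(ad+\eta^2)(d^{-1}+1)\geq(\sqrt a+\eta)^2=1$, that is,
$ad+\eta^2\geq d/(1+d)$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:general} is strictly stronger than
Theorem~\ref{thm:shadow}. For $x\geq p$, the choice $U(s)=s^\alpha$
gives a fourth branch,
\[
y\geq q+(1-q)\Bigl(\frac{x-p}{1-p}\Bigr)^\alpha.
\]
If $p<q$, then $\alpha<1$, so this exceeds the third branch when $x$ is
slightly larger than $p$. In the biased cube it is attained, for each
$2\leq j\leq n$, by the family of sets that contain $1$ or contain all
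of $2,\dots,j$.

\begin{thebibliography}{99}

\bibitem{BP} R.~E. Barlow and F.~Proschan,
\emph{Statistical Theory of Reliability and Life Testing},
Holt, Rinehart and Winston, 1975.

\bibitem{BEM} Z.~W. Birnbaum, J.~D. Esary and A.~W. Marshall,
A stochastic characterization of wear-out for components and systems,
\emph{Ann. Math. Statist.} 37 (1966), 816--825.

\bibitem{CLLbiased} F.~Chang, H.~Liu and M.~Liu,
A sharp $p$-biased product bound for $r$-cross-intersecting families,
arXiv:2606.15618, 2026.

\bibitem{CLL} F.~Chang, H.~Liu and M.~Liu,
Upper-shadow comparisons on the slice and the Frankl--Tokushige product
conjectures, arXiv:2607.21589, 2026.

\bibitem{Daykin} D.~E. Daykin,
Erd\H{o}s--Ko--Rado from Kruskal--Katona,
\emph{J. Combin. Theory Ser. A} 17 (1974), 254--255.

\bibitem{EKL} D.~Ellis, N.~Keller and N.~Lifshitz,
Stability versions of Erd\H{o}s--Ko--Rado type theorems via isoperimetry,
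\emph{J. Eur. Math. Soc.} 21 (2019), 3857--3902.

\bibitem{FT} P.~Frankl and N.~Tokushige,
On $r$-cross intersecting families of sets,
\emph{Combin. Probab. Comput.} 20 (2011), 749--752.

\bibitem{FTbook} P.~Frankl and N.~Tokushige,
\emph{Extremal Problems for Finite Sets},
American Mathematical Society, 2018.

\bibitem{Katona} G.~O.~H. Katona,
A theorem of finite sets, in \emph{Theory of Graphs (Tihany, 1966)},
Academic Press, 1968, 187--207.

\bibitem{Kruskal} J.~B. Kruskal,
The number of simplices in a complex, in \emph{Mathematical Optimization
Techniques}, University of California Press, 1963, 251--278.

\bibitem{MT} M.~Matsumoto and N.~Tokushige,
The exact bound in the Erd\H{o}s--Ko--Rado theorem for
cross-intersecting families,
\emph{J. Combin. Theory Ser. A} 52 (1989), 90--97.

\bibitem{MS} E.~F. Moore and C.~E. Shannon,
Reliable circuits using less reliable relays,
\emph{J. Franklin Inst.} 262 (1956), 191--208 and 281--297.

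\bibitem{STT} S.~Suda, H.~Tanaka and N.~Tokushige,
A semidefinite programming approach to a cross-intersecting problem with
measures, \emph{Math. Program.} 166 (2017), 113--130.

\end{thebibliography}

\end{document}
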